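# The optimal range for counting pseudo-holomorphic curves with fixed domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cela and Doan proved that fixed-domain Gromov–Witten invariants of a positive symplectic manifold of real dimension $2r\ge6$ count unperturbed pseudo-holomorphic curves. They assume that the $n$-marked domain is generic, the degree is large, and the evaluation map has complex codimension below $(r-1)n/5$. We determine the optimal numerical range. In genus $g$ the degree threshold is $c_1(A)>r(r+1)g$. The optimal slope is $(r-1)/2$ in general and $r-1$ when all spheres have Chern number at least two. No codimension bound is needed when they have Chern number at least three. The results hold for every smooth marked domain, and also in real dimension four.

## 1. Introduction

Let $(X,\omega)$ be a closed connected semipositive symplectic manifold of real dimension $2r\ge4$. Let $\mathcal J$ be the space of smooth compatible almost complex structures. Fix a smooth connected curve $C$ of genus $g$ with distinct marked points $p=(p_1,\dots,p_n)$, where $2g-2+n>0$. For $A\in H_2(X;\mathbb Z)$ put
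$$D=c_1(A)+r(1-g),\qquad k=rn-D.$$

Unless called real, *dimension means half the real dimension*. A set has dimension at most $\delta$ if it is covered by countably many smooth images of manifolds of dimension at most $\delta$.

Let $\overline{\mathcal M}$ be the space of stable $J$-holomorphic maps of class $A$ whose stabilized domain is identified with $(C,p)$. Let $\mathcal M^*$ be the subset of simple maps $C\to X$, and put $\partial\mathcal M=\overline{\mathcal M}\setminus\mathcal M^*$. The expected dimension is $D$, and $\mathrm{ev}\colon\overline{\mathcal M}\to X^n$ has expected codimension $k$.

Ruan and Tian [RT] showed that the solutions of a generic perturbed equation $\bar\partial_Ju=\theta(z,u)$ define a pseudocycle in $X^n$. Its class $\mathrm{GW}\in H_{2D}(X^n;\mathbb Q)$ is independent of the choices. They asked whether one can take $\theta=0$. Call $(A,J)$ **enumerative** if the following hold.

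* **(E1)** $\mathcal M^*$ is regular and $\mathrm{ev}(\partial\mathcal M)$ has dimension at most $D-1$. By Gromov compactness, $\mathrm{ev}\colon\mathcal M^*\to X^n$ is then a pseudocycle.
* **(E2)** This pseudocycle represents $\mathrm{GW}$.

### Previous results

The best general result I know is due to Cela and Doan [CD]. They assume that $r\ge3$, that $(C,p)$ and $J$ are generic, and that $X$ is *positive*, meaning that $\omega(B)>0$ implies $c_1(B)>0$. They prove (E1), and deduce that the invariants are signed counts, when $c_1(A)$ is sufficiently large and
$$k\le\frac{r-1-\rho}{5}\,n$$
for a fixed $\rho>0$. They ask whether this bound is sharp.

For integrable $J$ and point constraints, Lian and Pandharipande [LP] proved asymptotic enumerativity for homogeneous spaces and low-degree hypersurfaces. It fails for some Fano varieties [BLLRST]. For $\mathbb P^r$ it holds in degree at least $rg+r$ [FL], and the counts in lower degree are computed in [L].

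### New results

Let $N(J)$ be the infimum of the Chern numbers of nonconstant $J$-holomorphic spheres, with $N(J)=\infty$ if there are none. On a positive manifold, $N(J)$ is at least the minimal Chern number. On any symplectic four-manifold, $N(J)\ge1$ for generic $J$.

**Theorem A.** *For every $(C,p)$ there is a residual set $\mathcal J(C,p)\subset\mathcal J$ with the following property. Let $J\in\mathcal J(C,p)$ and*
$$c_1(A)>r(r+1)g.$$
*Then $(A,J)$ is enumerative under any one of these hypotheses:*

* **(a)** $N(J)\ge3$;
* **(b)** $N(J)\ge2$ *and* $k<(r-1)\big(n-1-(r-1)g\big)$;
* **(c)** $N(J)\ge1$ *and* $k\le(r-1)\big(\lfloor\frac{n+g}2\rfloor+1-rg\big)$.

Part (c) contains the range of [CD] and multiplies its slope by $5/2$. For virtual Tevelev degrees, where $k=0$, it suffices that $n\ge rg+2$ if $N(J)\ge2$, and that $n\ge\max\{rg+2,(2r-1)g-2\}$ if $N(J)\ge1$.

None of the three inequalities on $c_1(A)$ and $k$ can be relaxed by one.

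**Theorem B.** *Let $r\ge2$ and $g\ge0$. Give each Fano manifold $(X,J_0)$ below a Kähler form in the class $c_1(X)$. There are classes $A$ and marked curves $(C,p)$ with the stated numerical data.*

* **I.** *$X=\mathbb P^r$, with $g\ge1$, $k=0$ and $c_1(A)=r(r+1)g$.*
* **II.** *$X=\mathbb P^1\times\mathbb P^{r-1}$, with $k=(r-1)(n-1-(r-1)g)$.*
* **III.** *$X=\mathrm{Bl}_{\mathbb P^{r-2}}\mathbb P^r$, with $k=(r-1)(\lfloor\frac{n+g}2\rfloor+1-rg)+1$.*

*For every $J$ near $J_0$ we have $N(J)\ge3,2,1$ respectively, and $\mathrm{ev}|_{\mathcal M^*}$ is not a pseudocycle representing $\mathrm{GW}$. In II and III, $n$ can be any sufficiently large integer with $n+g$ odd, and $c_1(A)\to\infty$ as $n\to\infty$.*

For regular $J$ in these examples, (E1) fails as well, by Lemma 2 below. I make no claim about whether $\mathrm{ev}|_{\mathcal M^*}$ is then a pseudocycle in some other class.

The last result shows that a codimension bound is needed for the counts only when there are many insertions of degree at most two.

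**Theorem C.** *Let $J\in\mathcal J(C,p)$ and $N(J)\ge1$. Let $f_i\colon V_i\to X$, $1\le i\le n$, be generic smooth maps from closed oriented manifolds, of total real codimension $2D$. Suppose that at most $q$ of them have real codimension at most $2$, and that*
$$c_1(A)\ge6r^2(g+1)+(3r+1)q.$$
*Then, for any $k$, the corresponding fixed-domain invariant is the signed count of simple $J$-holomorphic maps meeting $f_i$ at $p_i$ for all $i$.*

As in [MS, Ch. 6] and [CD], we replace a stable map by a configuration of simple curves. We then compare the dimension lost through bubbling with the number of incidence conditions that the bubbles can absorb, in the spirit of [LP]. The new point is that a single integer, $L$ in Section 3, controls both.

## 2. Transversality and comparison

A $J$-holomorphic map $u_0\colon C\to X$ is either constant or of the form $v\circ\phi$. Here $v\colon\Sigma\to X$ is simple and $\phi\colon C\to\Sigma$ has degree $d\ge1$. Write $b=c_1(v)$, and let $h$ be the genus of $\Sigma$.

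Up to isomorphism of $\Sigma$, there are only countably many pairs $(\Sigma,\phi)$ with $h\ge1$. For $h\ge2$ this is the de Franchis–Severi theorem. For $h=1$, the map $\phi$ comes from a quotient of the Jacobian. We regard each such pair as a one-point parameter space $T$.

For $h=0$, the tangent space to $\mathrm{Hol}_d(C,\mathbb P^1)$ at $\phi$ is $H^0(\phi^*T\mathbb P^1)$. Clifford's theorem and Riemann–Roch give
$$\dim\mathrm{Hol}_d(C,\mathbb P^1)\le\begin{cases}d+1,&d<g,\\2d+1-g,&d\ge g.\end{cases}\tag{1}$$
Stratify this variety into smooth $\mathrm{PGL}_2$-invariant pieces $T$ by taking successive singular loci.

A *root* is one of the following:

* a constant map $v=u_0\colon C\to X$;
* a pair $(v,\phi)$ with $\phi\in T$;
* a simple sphere $v$ alone.

In the last two cases we divide by $\mathrm{PGL}_2$ if the domain of $v$ is $\mathbb P^1$.

A *configuration* consists of a root and simple spheres $w_1,\dots,w_s$ in prescribed classes, with Chern numbers $b_j$. The images of $v,w_1,\dots,w_s$ must be distinct. Each $w_j$ satisfies one prescribed condition, of one of two kinds:

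* *fixed attachment:* $w_j(\infty)=u_0(p_i)$ for a specified $i$;
* *free attachment:* $w_j(\infty)=w(\zeta_j)$, where $w$ is a specified one of $v,w_1,\dots,w_{j-1}$, and the point $\zeta_j$ is part of the data.

A root consisting of a sphere alone has only free attachments. We divide by the reparametrizations of each $w_j$ that fix $\infty$.

**Lemma 1.** *There is a residual set $\mathcal J(C,p)$ for which all simple maps from the curves $\Sigma$ above are regular and all configuration spaces are manifolds of the expected dimension. A fixed attachment adds $b_j-2$ to the dimension of the space of roots, and a free attachment adds $b_j-1$.*

*Proof.* Consider the universal space, over $C^l$ almost complex structures, of tuples of simple curves with distinct images. Evaluation at any finite set $P$ of distinct domain points is a submersion [MS, §3.4]. To recall why, let $(\eta,(\xi_z)_{z\in P})$ annihilate the linearization of the equation together with the evaluation. Then $\eta$ solves the adjoint equation off $P$, so it is continuous there. Varying $J$ shows that $\eta$ vanishes at the injective points, which are dense. Hence $\eta=0$, and then every $\xi_z=0$.

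At a given configuration, let $P$ be the set of points on nonconstant curves that occur in the attachment conditions. The $j$-th condition compares $w_j(\infty)$ with a value of an earlier curve. We can therefore solve the linearized conditions successively for $j=1,\dots,s$ by prescribing the variation of $w_j(\infty)$. This works even when some attaching points coincide. So the universal configuration space is cut out transversely.

There are countably many such spaces. The Sard–Smale theorem and Taubes' passage to smooth $J$ [MS, §§3.2, 6.2] give the residual set. The reparametrization groups act freely and properly. The sphere $w_j$ contributes $(b_j+r)-2-r$ to the dimension, and $\zeta_j$ contributes $1$. ∎

**Lemma 2.** *Suppose $\mathcal M^*$ is regular. Let $f\colon V\to X^n$ be a smooth map from a closed oriented manifold of real dimension $2k$. Suppose $f$ is transverse to $\mathrm{ev}|_{\mathcal M^*}$ and misses $\mathrm{ev}(\partial\mathcal M)$. Then $\mathcal M^*\times_{X^n}V$ is finite, with signed count $\mathrm{GW}\cdot f_*[V]$. In particular, (E1) implies (E2).*

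*Proof.* The fibre product is discrete, and it is compact by Gromov compactness. Choose generic Ruan–Tian data $(J_\nu,\theta_\nu)\to(J,0)$.

A sequence of perturbed solutions whose evaluations approach $f(V)$ has a subsequence converging in the Gromov sense to an element of $\overline{\mathcal M}$. By hypothesis the limit lies in $\mathcal M^*$, so the convergence is smooth. Thus, for large $\nu$, the map $f$ misses the limit set of the perturbed pseudocycle, and every intersection point is near an unperturbed one. The implicit function theorem gives exactly one near each, with the same sign.

By Thom's theorem, classes $f_*[V]$ span $H_{2k}(X^n;\mathbb Q)$. Under (E1), a generic perturbation of any such $f$ satisfies the hypotheses. Poincaré duality then gives (E2). ∎

## 3. Four inequalities

Fix $J\in\mathcal J(C,p)$ with $N(J)\ge1$. An element of $\partial\mathcal M$ consists of a main component $u_0\colon C\to X$ and trees of spheres. A tree attached at $p_i$ carries the $i$-th marking and no other. The remaining trees are unmarked. By stability, each tree contains a nonconstant sphere. We call the nonconstant spheres in the trees *bubbles*.

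By Lemma 1 and (1), the map $u_0$ moves in a family of dimension at most $m$, given in the table. The *excess* is $e=m-c_1(u_0)-r(1-g)$. The number $\kappa$ is used in (4) below.

| Case | $u_0$ | $m$ | $e$ | $\kappa$ |
|---|---|---|---|---|
| 1 | constant | $r$ | $rg$ | $r-1$ |
| 2 | $h\ge1$ | $b+r(1-h)$ | $r(g-h)-(d-1)b$ | $m$ |
| 3 | $h=0$, $d<g$ | $b+r+d-2$ | $rg-1-(d-1)(b-1)$ | $b+r-3$ |
| 4 | $h=0$, $d\ge g$ | $b+r+2d-g-2$ | $(r-1)g-(d-1)(b-2)$ | $b+r-3$ |

Let $S_0$ be the image of $u_0$. Let $S_1,\dots,S_s$ be the distinct images of bubbles, other than $S_0$. Parametrize $S_j$ by a simple sphere $w_j$, of Chern number $b_j\ge1$.

For $0\le j\le s$, let $\mu_j$ be the number of bubbles with image $S_j$. Simple curves with the same image differ by a reparametrization, so $\mu_0=0$ in Cases 1 and 2. Put $b=0$ in Case 1. All sums over $j$ below run from $1$ to $s$. We have
$$c_1(A)\ge c_1(u_0)+\mu_0b+\sum\mu_jb_j.$$
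Define
$$L_j=1+(\mu_j-1)(b_j-1),\qquad L=\sum L_j.$$
Thus $L_j=1$ if $b_j=1$, and $L_j\ge\mu_j$ if $b_j\ge2$.

Let $I$ be the set of $i$ for which the chain of spheres from $C$ to the $i$-th marking contains a bubble. Assign $i\in I$ to the image of the last bubble in this chain, which contains the value of the marking. Assign $i\notin I$ to $S_0$; its value is $u_0(p_i)$. Let $n_j$ be the number of markings assigned to $S_j$. Different markings lie in different trees, so $n_j\le\mu_j$ for $j\ge1$.

The *type* of the stable map records these discrete data, the homology classes, the stratum $T$, and the attachment patterns chosen below. There are countably many types. Call a type *bad* if its image under $\mathrm{ev}$ does not have dimension at most $D-1$.

**Proposition 3.** *Every bad type satisfies*
$$L+\mu_0(b-1)\le e.\tag{2}$$
*If every bubble covers a simple sphere of Chern number at least $2$, then*
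$$D\le m+re.\tag{3}$$
*In all cases,*
$$D\le\kappa+n+(r-1)L,\tag{4}$$
*and (4) is strict if some $b_j=1$. Finally, in Cases 3 and 4 with $b=1$,*
$$d+\max\{L,|I|\}\le rg+n-2.\tag{5}$$

*Proof.* For a bad type, every integer upper bound on the dimension of the image is at least $D$. We give four such bounds.

*Proof of (2).* Call $S_j$, $j\ge1$, *anchored* if it is the image of the first bubble in the chain of some $i\in I$. It then passes through $u_0(p_i)$. Let $s'$ be the number of $S_j$, $j\ge1$, that are not anchored. There are $|I|$ first bubbles, and each unanchored $S_j$ is the image of a further bubble. Hence
$$s'+|I|\le\mu_0+\sum\mu_j.$$

List the anchored spheres first, each with one fixed attachment. The image of the stable map is connected, so the others can be ordered and given free attachments. For each $i\in I$, add a free point on the curve to which $i$ is assigned. These data determine $\mathrm{ev}$, and by Lemma 1 they have dimension at most
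$$m+\sum(b_j-2)+s'+|I|\le m+\mu_0+\sum(b_j+\mu_j-2).$$
Since $b_j+\mu_j-2=\mu_jb_j-L_j$, the right side is at most $D+e-\mu_0(b-1)-L$.

*Proof of (3).* The hypothesis and (2) give
$$|I|\le\mu_0+\sum\mu_j\le\mu_0(b-1)+L\le e.$$
The values of the markings outside $I$ are determined by $u_0$. So the image has dimension at most $m+r|I|\le m+re$.

*Proof of (4).* The markings assigned to $S_0$ move in a set of dimension at most $\kappa+n_0$. In Case 1 this holds because they all coincide. In the other cases, $S_0$ moves in a family of dimension at most $\kappa$.

If $b_j=1$, the markings assigned to $S_j$ move in dimension at most
$$r-2+n_j=n_j+(r-1)L_j-1.$$
If $b_j\ge2$, they move in dimension at most $rn_j\le n_j+(r-1)L_j$. Adding these bounds gives (4) and the statement about strictness.

*Proof of (5).* Forget $\phi$, take the sphere $v$ as root, attach every $w_j$ freely, and use $n$ free points. This gives
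$$D\le r-2+\sum(b_j-1)+n,$$
and therefore
$$d+\mu_0+\sum(\mu_jb_j-b_j+1)\le rg+n-2.$$
Each summand equals $L_j+\mu_j-1\ge\max\{L_j,\mu_j\}$. Also $|I|\le\mu_0+\sum\mu_j$. This proves (5). ∎

## 4. Proof of Theorem A

By Lemma 2 it suffices to prove (E1). If $k<0$, then $X^n$ itself has dimension at most $D-1$. So assume $D\le rn$. We show that there is no bad type.

The degree hypothesis says that
$$D>r+r^2g.\tag{6}$$
Hence $n\ge rg+2$. Together with stability, this gives $n\ge g+3$. The bounds on $k$ in (b) and (c) are equivalent, respectively, to
$$D>n+(r-1)\big((r-1)g+1\big),\tag{7}$$
$$D\ge n+(r-1)\Big(rg+\Big\lfloor\frac{n-g-1}2\Big\rfloor\Big).\tag{8}$$
Since $n\ge g+3$, hypothesis (c) implies
$$D\ge n+(r-1)(rg+1).\tag{9}$$

Suppose a bad type exists. By (2), $e\ge0$.

**Case 1.** If no $b_j$ equals $1$, then (3) gives $D\le r+r^2g$, contradicting (6). Otherwise $N(J)=1$, so (c) holds. Then (2) and the strict form of (4) contradict (9).

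**Case 2.** If $d=1$, then $h=g$ and $e=0$. By (2) there are no bubbles, so the map lies in $\mathcal M^*$. Hence $d\ge2$. Since $0\le m\le b$, we get
$$m+e\le r(g-1).\tag{10}$$
Under (a) or (b), inequality (3) gives $D\le r(m+e)$, contradicting (6). Under (c), inequalities (2) and (4) give $D\le n+(r-1)(m+e)$, contradicting (9).

**Case 3.** Here $g>0$, so $d\ge2$, and (2) gives
$$b+L\le rg.\tag{11}$$
Under (a) or (b) we have $b\ge2$. Then $e\le rg$ and
$$m+e=r+rg-(d-2)(b-2)\le r+rg.$$
So (3) gives $D\le r+r^2g$, contradicting (6). Under (c), inequalities (4) and (11) give
$$D\le b+r-3+n+(r-1)(rg-b)\le n+(r-1)rg+r-3,$$
contradicting (9).

**Case 4, $b=1$.** Here $N(J)=1$, so (c) holds. Inequalities (2) and (5) give
$$L\le(r-1)g+d-1,\qquad L\le rg+n-2-d.\tag{12}$$
Adding them yields $L\le rg+\lfloor(n-g-1)/2\rfloor-1$. By (4),
$$D\le n+(r-1)\Big(rg+\Big\lfloor\frac{n-g-1}2\Big\rfloor\Big)-1,$$
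contradicting (8).

**Case 4, $b\ge2$.** If $d=1$, then $g=e=0$. By (2) there are no bubbles, so the map lies in $\mathcal M^*$. Hence $d\ge2$, and (2) and (4) give
$$b+L\le(r-1)g+2,\qquad D\le n+(r-1)\big((r-1)g+1\big).\tag{13}$$

Under (b), this contradicts (7). Under (c) with $g\ge1$, it contradicts (9). Under (c) with $g=0$, we have $r+4\le D\le n+r-1$. Then $n\ge5$, and (8) gives $D\ge n+2(r-1)$, a contradiction.

Under (a), put $x=d-1\ge1$ and $y=b-2\ge1$. Since $e\ge0$, we have $g\ge1$. From $(2x-1)(y-1)\ge0$ we get $2x+y\le rxy+1$. Therefore (3) gives
$$D\le r+2+2x+y-rxy+r^2g-(r+1)g\le r+r^2g,$$
contradicting (6).

This exhausts the cases. ∎

## 5. Proof of Theorem B

We choose constraints that are met by finitely many stable $J_0$-holomorphic maps. We then show that at least one of these is not a limit of simple maps, even when $J$ varies.

### 5.1 The examples

Let $\beta\colon X\to\mathbb P^R$ be the identity in I, the projection to $\mathbb P^{r-1}$ in II, and the blow-down in III. In II and III, let $\pi\colon X\to\mathbb P^1$ be the natural $\mathbb P^{r-1}$-bundle, and fix any integer $d>r(r+1)g+1$. Let $A$ have degree $\ell$ under $\beta$ and, in II and III, degree $d$ under $\pi$, where:

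| | $R$ | $\ell$ | $n$ | $c_1(A)$ |
|---|---|---|---|---|
| I | $r$ | $rg$ | $\ell+1$ | $(r+1)\ell$ |
| II | $r-1$ | $(r-1)g$ | $2d+1-g$ | $r\ell+2d$ |
| III | $r$ | $(r-1)g+d-1$ | $2d+1-g$ | $r\ell+d$ |

Define $Z=\prod Z_i\subset X^n$ as follows.

* For $i\le\ell$, $Z_i$ is a point $x_i$.
* $Z_{\ell+1}$ is a point $x_{\ell+1}$ in I and II. In III it is a line in a fibre of $\pi$.
* For $i>\ell+1$, $Z_i$ is a fibre of $\pi$.

Substitution shows that $Z$ has codimension $D$, and that $k=\dim Z$ has the value stated in the theorem. The bounds on $N(J)$ follow from monotonicity in I and III. In II, Gromov compactness excludes spheres of Chern number $1$ for $J$ near $J_0$.

Take $(C,p)$ and $Z$ general. Each $Z_i$ moves in a family whose total space submerses onto $X$. So an algebraic family of maps cannot satisfy a subcollection of the constraints whose total codimension exceeds its dimension.

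### 5.2 The solutions for $J_0$

A *solution* is an element of $\overline{\mathcal M}$ for $J_0$ whose evaluation lies in $Z$. Call it *honest* if it has no bubbles and $\beta\circ u_0$ is nonconstant.

Call a solution a *comb* if $\beta\circ u_0$ is a constant $y$ and its trees are exactly the $\ell$ lines joining $u_0(p_i)$ to $x_i$, for $i\le\ell$. In II and III these lines lie in fibres of $\pi$. In I and II we allow the first $\ell+1$ indices to be relabelled. If $\ell=0$, a comb is just a multiple cover.

**Lemma 4.** *There are finitely many solutions, and each is honest or a comb. The honest solutions are regular and transverse to $Z$. There is at least one comb.*

*Proof.* In II and III, put $t_i=\pi(Z_i)$, and let $\phi=\pi\circ u_0$ have degree $d'$. Then $\phi(p_i)=t_i$ for at least $n-(d-d')=d+d'+1-g$ indices. If $d'<d$, this exceeds the bound (1), which also holds for constant maps. Hence $d'=d$, all bubbles lie in fibres, and $\phi(p_i)=t_i$ for all $i$.

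The variety $\mathrm{Hol}_d(C,\mathbb P^1)$ is nonempty and smooth of dimension $n$. The map
$$(\phi,p)\longmapsto(p,\phi(p))\tag{14}$$
is a local isomorphism wherever $H^0(\phi^*T\mathbb P^1(-\sum p_i))=0$. For each $\phi$ this holds for general $p$. So the set of possible $\phi$ is finite and nonempty.

Let $\ell'$ be the degree of $f=\beta\circ u_0$.

*Examples I and II.* Here $\ell=Rg$, and $f$ satisfies at least $\ell'+1$ of the $\ell+1$ point conditions. Suppose $0<\ell'<\ell$. Then $g\ge1$, so the span of $f(C)$ has dimension at most $\ell'-1$. It contains $\ell'+1$ general points, so it is all of $\mathbb P^R$. By the Brill–Noether theorem [GH], nondegenerate maps of degree $\ell'$ from a general curve form a family of dimension at most
$$(R+1)\ell'+R(1-g)<R(\ell'+1).$$
This is impossible. So $\ell'=0$, which gives a comb, or $\ell'=\ell>0$, which gives an honest solution.

*Example III.* Let $E$ be the exceptional divisor, so that $\beta^*\mathcal O(1)=\pi^*\mathcal O(1)\otimes\mathcal O(E)$. If $u_0(C)\subset E$, each of $x_1,\dots,x_\ell$ requires a bubble. These use up the degree $\ell$, so the solution is a comb, with $y=\beta(Z_{\ell+1}\cap E)$.

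Otherwise, given $\phi$, the map $u_0$ is determined by the effective divisor $u_0^*E$ of degree $\ell'-d$ and by $r-1$ sections of the nonspecial bundle $\phi^*\mathcal O(1)(u_0^*E)$. Such maps move in dimension at most
$$\ell'-d+(r-1)(\ell'+1-g)=r\ell'-\ell+r-2.$$
At most $\ell-\ell'$ constraints are met by bubbles. So $u_0$ satisfies at least $(r-1)\ell'+r-2$ conditions within the fibres. This forces $\ell'=\ell$, and the solution is honest.

In each example combs exist, and they are determined by finitely many choices.

An honest solution $u$ has $H^1(u^*TX)=0$. The horizontal part $\phi^*T\mathbb P^1$ has degree $2d>2g-2$. For the remaining part in I and II, use the Euler sequence and $\ell\ge2g$ if $R\ge2$, and use $\deg f^*T\mathbb P^1=2g$ if $R=1$. In III, the relative Euler sequence gives a generically surjective map from $f^*\mathcal O(1)^{\oplus(r-1)}$ to the pulled-back vertical tangent bundle, and $f^*\mathcal O(1)$ is nonspecial. Generic smoothness now gives transversality and finiteness. ∎

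Let $h_0$ be the number of honest solutions. Then
$$\mathrm{GW}\cdot[Z]>h_0.\tag{15}$$
Indeed, the symplectic and algebraic invariants agree [LT, S]. The algebraic invariant is the refined intersection of the pure-dimensional cone of [BF] with the zero section and with $\{(C,p)\}\times Z$. By Lemma 4 this intersection is proper. So every solution, including each comb, contributes a positive multiplicity [F, Prop. 7.1].

### 5.3 A vanishing statement for combs

Fix a comb, and choose homogeneous coordinates with $y=[1:0:\dots:0]$. In III, arrange that the centre of the blow-up is $\{z_{r-1}=z_r=0\}$. Regard
$$\mathbf z=(z_0,\dots,z_R),\qquad\mathbf z'=(z_1,\dots,z_R)$$
as tuples of sections of $\beta^*\mathcal O(1)$.

The zero set of $\mathbf z'$ is $S=\beta^{-1}(y)$. It is a point in I. It is an embedded sphere in II and III, with normal bundle $\mathcal O^{r-1}$ and $\mathcal O^{r-2}\oplus\mathcal O(-1)$ respectively, and is therefore regular. In all cases $|\mathbf z'|$ is comparable to $\mathrm{dist}(\cdot,S)$.

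Define an integer $R'$ and a subbundle $\mathcal N\subset\mathcal O_C^R$ by
$$R'=R,\quad\mathcal N=\mathcal O^R\quad\text{(I, II)};\qquad R'=r-2,\quad\mathcal N=\mathcal O^{r-2}\oplus\phi^*\mathcal O(-1)\quad\text{(III)}.$$
Then $H^0(\mathcal N)$ consists of the constants in the first $R'$ coordinates, and $h^1(\mathcal N)=\ell$. For $i\le\ell$, the vector $\mathbf z'(x_i)$ spans a line $\lambda_i\subset\mathcal N_{p_i}$.

**Lemma 5.** *For general data, a meromorphic section of $\mathcal N$ with at most simple poles at $p_1,\dots,p_\ell$, and with residues in the lines $\lambda_i$, is holomorphic.*

*Proof.* The map (14) is between varieties of equal dimension. So we may assume that $(\phi,p)$ is general for each of the finitely many $\phi$. The lines $\lambda_i$ are then general as well.

The space $W=H^0(K_C\otimes\mathcal N^\vee)$ has dimension $\ell$. A nonzero element of $W$ does not annihilate a general line in a general fibre. By induction, the $\lambda_i$ impose independent conditions on $W$. Choose $\alpha_i\in W$ that annihilates $\lambda_j$ exactly when $j\ne i$. Pair the meromorphic section with $\alpha_i$. The residue theorem shows that its residue at $p_i$ vanishes. ∎

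### 5.4 Combs are not limits of simple maps

Residue obstructions to smoothing constant components appear in [I, Z, DW, ES]. We also need multiply covered components, so we give a direct argument. It takes limits of homogeneous coordinates, as in the Quot scheme approach of [BDW].

**Lemma 6.** *Let $J_\nu\to J_0$, and let $u_\nu\colon C\to X$ be $J_\nu$-holomorphic maps of class $A$. Let $\mathcal H_\nu\to\mathcal H$ in $\mathrm{Pic}^\ell(C)$. Let $\xi_\nu\not\equiv0$ be smooth sections of $\mathcal H_\nu\otimes\mathbb C^M$ satisfying*
$$|\bar\partial\xi_\nu|\le\varepsilon_\nu|du_\nu|\,|\xi_\nu|,\qquad\varepsilon_\nu\to0.\tag{16}$$
*Then, after identifying the underlying smooth line bundles and rescaling, a subsequence converges uniformly to a nonzero holomorphic section of $\mathcal H\otimes\mathbb C^M$.*

*Proof.* We first show that
$$\sup_\nu\sup_{z\in C}\int_C\frac{|du_\nu(w)|}{\mathrm{dist}(z,w)}\,d\mathrm{vol}(w)<\infty.\tag{17}$$
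Outside a coordinate disc of fixed radius about $z$, use Cauchy–Schwarz and the energy bound. On the punctured disc use cylindrical coordinates. The integral there is comparable to the integral of $|du_\nu|$ over $[0,\infty)\times S^1$ in the cylindrical metric. It is therefore at most a constant times $\sum_jE_j^{1/2}$, where $E_j$ is the energy on $[j,j+1]\times S^1$.

The long cylinder lemma [MS, Lemma 4.7.3] gives $\hbar,c>0$, uniform in $\nu$, with the following property. On a cylinder of energy less than $\hbar$, the energy at distance at least $t$ from the ends is at most $c\exp(-t)$. Cut the half-cylinder into a uniformly bounded number of cylinders of energy less than $\hbar$. Summing geometric series on each proves (17).

Now realize $\mathcal H_\nu$ on a fixed Hermitian line bundle by operators $\bar\partial_{\mathcal H}+\alpha_\nu$, with $\alpha_\nu\to0$ smoothly. Inequality (16) does not depend on the metric of the line bundle. Normalize $\|\xi_\nu\|_\infty=1$.

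Let $\Pi$ be the $L^2$ projection onto holomorphic sections. Then $\xi_\nu-\Pi\xi_\nu=G\bar\partial_{\mathcal H}\xi_\nu$, where the Green operator $G$ has integral kernel $O(1/\mathrm{dist})$. By (16) and (17), $\|\xi_\nu-\Pi\xi_\nu\|_\infty\to0$. The lemma follows because $\Pi$ has finite rank. ∎

**Proposition 7.** *If $J_\nu\to J_0$, no sequence of simple $J_\nu$-holomorphic maps $u_\nu\colon C\to X$ converges to a comb.*

*Proof.* Suppose such a sequence exists. Then $u_\nu\to u_0$ pointwise away from $p_1,\dots,p_\ell$, and $u_\nu(p_i)\to x_i$ for $i\le\ell$.

*Step 1: normalization.* After conjugating by diffeomorphisms of $X$ that converge smoothly to the identity, we may assume
$$J_\nu=J_0\ \text{ on }TX|_S,\qquad z_j(u_\nu(p_{\ell+1}))=0\quad(1\le j\le R').\tag{18}$$

To see this, for small $\eta\in\mathbb C^{R'}$ let $\gamma_\eta$ be the automorphism of $X$ induced by $z_j\mapsto z_j+\eta_jz_0$, $1\le j\le R'$. Since $S$ is a point or a regular sphere, the implicit function theorem deforms $\gamma_\eta|_S$ to $J_\nu$-holomorphic embeddings depending smoothly on $\eta$. Extend their differentials to $(J_0,J_\nu)$-complex linear isomorphisms defined on $TX|_S$ and close to $d\gamma_\eta$. Using a tubular neighbourhood, extend these data to diffeomorphisms $\psi_{\nu,\eta}$ converging to $\gamma_\eta$, smoothly in all variables.

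The maps
$$\eta\longmapsto\Big(\frac{z_j}{z_0}\big(\psi_{\nu,\eta}^{-1}(u_\nu(p_{\ell+1}))\big)\Big)_{1\le j\le R'}$$
converge in $C^1$ to $\eta\mapsto-\eta$. So they have zeros $\eta_\nu\to0$. Conjugating by $\psi_{\nu,\eta_\nu}$ gives (18). The new structures are $\omega$-tame for large $\nu$, which suffices for Lemma 6.

*Step 2: the differential inequality.* Give $\mathcal H_\nu=u_\nu^*\beta^*\mathcal O(1)$ the holomorphic structure of the pulled-back Chern connection. After passing to a subsequence, $\mathcal H_\nu\to\mathcal H$ in $\mathrm{Pic}^\ell(C)$. For a holomorphic section $\sigma$ of $\beta^*\mathcal O(1)$,
$$\bar\partial(u_\nu^*\sigma)=\tfrac i2\,\nabla\sigma\circ(J_\nu-J_0)\circ du_\nu.$$
By (18), $|J_\nu-J_0|\le\varepsilon_\nu|\mathbf z'|$ with $\varepsilon_\nu\to0$. Hence both $u_\nu^*\mathbf z$ and $u_\nu^*\mathbf z'$ satisfy an inequality of the form (16).

The first of these sections never vanishes. The second is not identically zero, since otherwise $u_\nu$ would be constant or a $d$-fold cover of $S$. Lemma 6 therefore applies to both. Its identifications act by scalars in each fibre, so they preserve the lines spanned by the values of the sections.

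*Step 3: the limits.* Since $\beta\circ u_\nu\to y$ away from finitely many points, the limit of $u_\nu^*\mathbf z$ has the form $(\tau,0,\dots,0)$ with $\tau\not\equiv0$. For $i\le\ell$, its value at $p_i$ also lies on the line $\beta(x_i)\ne y$. So $\tau(p_i)=0$. As $\deg\mathcal H=\ell$, the divisor of $\tau$ is exactly $p_1+\dots+p_\ell$.

Let $\xi\not\equiv0$ be the limit of $u_\nu^*\mathbf z'$. It is a section of $\mathcal H\otimes\mathcal N$. In III this holds because $(z_{r-1},z_r)(x)$ lies on the line $\pi(x)$, and $\pi\circ u_\nu\to\phi$ pointwise. Since $u_\nu(p_i)\to x_i$, we also have $\xi(p_i)\in\mathcal H_{p_i}\otimes\lambda_i$ for $i\le\ell$.

By Lemma 5, $\xi/\tau$ is holomorphic, so it is a constant in $\mathbb C^{R'}$. Evaluating at $p_{\ell+1}$ and using (18) shows that this constant is zero. This contradicts $\xi\not\equiv0$. ∎

### 5.5 Conclusion

Let $J_\nu\to J_0$, and let $Z^\nu\to Z$ in $C^1$. Consider simple $J_\nu$-holomorphic maps of class $A$ with evaluation in $Z^\nu$. By Gromov compactness, Lemma 4 and Proposition 7, any sequence of them has a subsequence converging smoothly to an honest solution. The implicit function theorem allows at most one such map near each honest solution.

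Hence, for every $J$ near $J_0$ and every small perturbation of $Z$, at most $h_0$ simple maps meet the constraints. If $\mathrm{ev}|_{\mathcal M^*}$ were a pseudocycle representing $\mathrm{GW}$, then by (15) a generic small perturbation of $Z$ would meet it in more than $h_0$ points. This proves Theorem B. ∎

## 6. Proof of Theorem C

Let $f_i$ have real codimension $2c_i$, so that $\sum_ic_i=D$. By Sard's theorem, we may choose the $f_i$ so that all their partial products are transverse to the countably many evaluation maps used in Sections 2 and 3. Then $f=\prod f_i$ is transverse to $\mathrm{ev}|_{\mathcal M^*}$ and misses every type that is not bad. By Lemma 2, it remains to show that $f$ misses the bad types.

Suppose a stable map of bad type meets $f$. Call a marking *large* if $c_i\ge3/2$. The other markings contribute at most $q$ to $D$.

If a set $K$ of large markings lies on a simple sphere of Chern number $b'$, transversality gives $\sum_{i\in K}(c_i-1)\le b'+r-3$. Therefore
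$$|K|\le2(b'+r-3),\qquad\sum_{i\in K}c_i\le3(b'+r-3).\tag{19}$$
For $j\ge1$, the large markings assigned to $S_j$ contribute at most $3(r-2)$ if $b_j=1$, and at most $rn_j\le rL_j$ otherwise. Together they contribute at most $3rL$.

In Cases 1 and 2, the markings assigned to $S_0$ are determined by $u_0$, so they contribute at most $m$. By (2) and (10),
$$D\le q+m+3re\le q+r+3r^2g.$$

In Cases 3 and 4, (19) gives $D\le q+3r(b+L)$. We claim that
$$b+L\le(2r-1)g+2r+q.$$
Inequalities (10)–(13) were derived using only that the type is bad. So the claim follows from (11) in Case 3, and from (13) in Case 4 with $b\ge2$. In Case 4 with $b=1$, the markings outside $I$ lie on $S_0$. Hence $n-|I|\le q+2(r-2)$ by (19). Then (5) gives $d\le rg+q+2r-6$, and the first inequality in (12) proves the claim.

In every case,
$$D\le(3r+1)q+6r^2(g+1)-3rg.$$
Since $c_1(A)=D+r(g-1)$, this contradicts the hypothesis on $c_1(A)$. ∎
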